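\documentclass[amsmath,amssymb,aps,prx,twocolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}

\title{Bounding deviations from quantum theory for any number of qubits from tomography on three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography in the framework of generalized probabilistic theories (GPTs) turns data into bounds on how far the state and effect spaces of a system can lie from the quantum ones. So far, such bounds have applied only to the system that was probed. We prove that one experiment, of fixed size and fixed precision, bounds the deviations of all larger composites. We assume that the elementary system has GPT dimension 4 and that composites are tomographically local. Suppose that sixteen three-qubit GHZ states, one two-qubit effect and one single-qubit effect are found to be realizable with a fraction $\epsilon\le1/500$ of white noise. Then, for every $n$, (i) the true theory contains every $n$-qubit quantum state with each qubit depolarized by $4\epsilon$, and (ii) every $n$-qubit state and effect of the true theory becomes quantum when each qubit is depolarized by $5\epsilon$. It follows that Bell correlations among any number of parties are exactly quantum after a depolarization of $9\epsilon$ per qubit, and that a party holding $k$ qubits can exceed Tsirelson's bound by at most $O(k\epsilon)$. If noisy Pauli measurements are also available, every finite-dimensional quantum Bell correlation is attainable to arbitrary accuracy. We show that the order $k\epsilon$ is optimal, and that tomography on two qubits does not suffice even when it is exact.
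\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An experiment that is meant to test quantum theory should be analyzed without using it. Mazurek, Pusey, Resch and Spekkens~\cite{mazurek} showed how to do so within the framework of generalized probabilistic theories (GPTs)~\cite{hardy,barrett}. Their data on the polarization of one photon favoured a GPT vector space of dimension 4. Granting this dimension, they confined the true state and effect spaces between a contracted and an expanded copy of the qubit spaces. From these inclusions they inferred that the CHSH inequality can be violated by at most $1.3\%$ more than quantum theory allows, provided that one of the two parties holds a single such system.

The method has since been applied to a three-level system~\cite{grabowecky}, a superconducting qubit~\cite{aloy}, a pair of photons~\cite{lismer} and an integrated photonic circuit~\cite{rossi}. In each case the conclusions concern the system that was probed. Larger systems cannot be covered one by one, since the GPT dimension of $n$ qubits is $4^n$. Ref.~\cite{mazurek} therefore asks what the data on a small system imply about a larger one, and in particular about its CHSH violation.

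Knowledge of a single system is not enough. Systems that are exactly quantum on their own yield only quantum correlations for two parties~\cite{barnum,acin}, but they admit supra-quantum correlations for three~\cite{acin}. Stronger premises do determine the composites. De la Torre \emph{et al.}~\cite{torre} derive the quantum theory of $n$ qubits from exact qubits, tomographic locality and a continuous reversible interaction. Dmello \emph{et al.}~\cite{dmello} certify quantum theory from exact correlations in an infinite hierarchy of teleportation tests. Streltsov~\cite{streltsov} obtains a quantum subtheory from information causality and the exact correlations of one network, and notes that an experiment would need a version that tolerates noise. The last two results do not assume a value for the dimension, whereas we do. None of the three, however, applies to data of finite precision. The evident way of adapting them fails, because errors accumulate along the exponentially long circuits that generic $n$-qubit states require.

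In this article, we show that finite precision is sufficient. We describe a prepare-and-measure test on three qubits, with a precision parameter $\epsilon$. If it is passed with $\epsilon\le1/500$, then inclusions of the kind found in Ref.~\cite{mazurek} hold for \emph{every} number of qubits, with a contraction per qubit that is linear in $\epsilon$ and independent of that number. They constrain all states and effects of the true theory, including those that no one knows how to realize.

We draw three consequences for Bell experiments. First, we obtain upper bounds for any number of parties and for arbitrary joint measurements by each party. Second, any supra-quantum correlation is destroyed by $O(\epsilon)$ noise on each qubit, however it is encoded. Third, the true theory attains all finite-dimensional quantum correlations in the limit, whereas the single-system analysis gave only the local value as a lower bound on CHSH. Two foil theories show that three qubits are needed and that the CHSH bound has the right order.

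The proof uses fault tolerance as a consistency argument. A theory that contains certain procedures contains every network built from them, and each of its states must assign nonnegative probability to the effects so obtained. This step is the one used in Ref.~\cite{torre}. The networks need not be built, so their size and success probability are irrelevant. We can thus rely on postselection, for which thresholds were estimated by Knill~\cite{knill} and proved in Refs.~\cite{reichardt,agp}. From Reichardt~\cite{reichardt} we take the use of two-bit repetition codes and the idea of adding errors on purpose to restore independence. Fault-tolerant circuits with quantum inputs and outputs are treated in Ref.~\cite{cfg}, where prepared states carry correlated noise. We need the noise on the outputs to be exactly independent, with explicit constants, and we give a self-contained construction that achieves this.

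We report no experiment. The precision we require exceeds that of Ref.~\cite{mazurek}, and we do not lower the figure of $1.3\%$ obtained there. What we extend is the range of systems and inequalities to which such a bound applies.

\section{Composite systems in the framework of generalized probabilistic theories}

\subsection{Basics}\label{basics}

As in Ref.~\cite{mazurek}, we adopt the hypothesis that the elementary system has a GPT vector space of dimension 4. We call this system a qubit, without implying anything about the shape of its state space. We also assume tomographic locality, so that $n$ qubits have dimension $4^n$. This was tested for two photons in Ref.~\cite{lismer}.

Choose coordinates in which the states and effects of one qubit are Hermitian $2\times2$ matrices, the unit effect is $\Id$, and probabilities are given by $\tr(WE)$. Any such choice will do. The states and effects of $n$ qubits are then Hermitian operators on $(\mathbb{C}^2)^{\otimes n}$, not necessarily positive semidefinite. Let $\cS_n$ and $\cE_n$ be the closed convex cones that they generate. A normalized state has unit trace, and the effects of a measurement sum to $\Id$. The fact that procedures can be combined is expressed by two properties.
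\begin{enumerate}
\item[(a)] Each of the families $\{\cS_n\}$ and $\{\cE_n\}$ is closed under tensor products and permutations of the qubits.
\item[(b)] Contracting $k$ qubits of an element of $\cS_n$ with an element of $\cE_k$ gives an element of $\cS_{n-k}$, and likewise with $\cS$ and $\cE$ interchanged. Here $\cS_0=\cE_0=[0,\infty)$.
\end{enumerate}
We assume neither reversible dynamics nor the no-restriction hypothesis.

In quantum theory, both cones equal the cone $\cQ_n$ of positive semidefinite operators. To measure deviations from it, we use the depolarizing map
\begin{equation}
\cD_w(\rho)=w\rho+(1-w)\tr(\rho)\,\Id/2 .
\end{equation}
It is self-adjoint and satisfies $\cD_w\cD_{w'}=\cD_{ww'}$. In this notation, Ref.~\cite{mazurek} found that $\cD_{w_1}(\cQ_1)\subseteq\cS_1$ and $\cD_{w_1'}(\cQ_1)\subseteq\cE_1$, with $w_1w_1'=0.969\pm0.001$.

\subsection{The three-qubit test}\label{test}

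Consider the vectors
\begin{align}
|\mathrm{copy}\rangle&=|000\rangle+|111\rangle,\nonumber\\
|\mathrm{par}\rangle&=|000\rangle+|011\rangle+|101\rangle+|110\rangle,\nonumber\\
|\Phi\rangle&=|00\rangle+|11\rangle,\nonumber\\
|T\rangle&=|0\rangle+\omega|1\rangle,\qquad\omega=e^{i\pi/4}.
\end{align}
Applying Pauli matrices to either of the first two gives a basis of eight GHZ states. For a rank-one projector $\psi$ on $k$ qubits, write $\psi_\epsilon=(1-\epsilon)\psi+\epsilon\,\Id/2^k$.

We say that a theory {\em passes the test at precision $\epsilon$} if $\psi_\epsilon\in\cS_3$ for each of these sixteen GHZ states, $\Phi_\epsilon\in\cE_2$, and $T_\epsilon\in\cE_1$.

The test does not require the noise in the laboratory to be white. Suppose that $\cD_{w_1}(\cQ_1)\subseteq\cS_1$, and that a normalized state $\tilde\psi$ has been realized with
\begin{equation}\label{finite}
\sum_{P\ne\Id}\big|\tr[P(\tilde\psi-\psi)]\big|\le\frac{\epsilon\,w_1^3}{1-\epsilon},
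\end{equation}
where $P$ runs over products of Pauli matrices. Each operator $(\Id\pm w_1^3P)/8$ is a mixture of product states of the theory. By Eq.~\eqref{finite}, the operator $\chi=\Id/8-(1-\epsilon)(\tilde\psi-\psi)/\epsilon$ is a mixture of these. Hence $\psi_\epsilon=(1-\epsilon)\tilde\psi+\epsilon\chi$ lies in $\cS_3$. The same argument applies to the two effects, once they are scaled to unit trace. It is therefore enough to verify finitely many inequalities throughout a confidence region. The errors may be coherent, and need not have a quantum description.

\section{From three qubits to any number}\label{main}

\subsection{Inner and outer bounds on the state and effect spaces}

Our main result is the following.

{\bf Threshold theorem.} {\em Suppose that a theory passes the test at a precision $\epsilon\le1/500$, and let}
\begin{equation}
w=(1-\epsilon)^4,\qquad w'=(1-\epsilon)^5 .
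\end{equation}
{\em Then, for every $n$,}
\begin{align}
\cD_w^{\otimes n}(\cQ_n)&\subseteq\cS_n\subseteq(\cD_{w'}^{\otimes n})^{-1}(\cQ_n),\label{states}\\
\cD_{w'}^{\otimes n}(\cQ_n)&\subseteq\cE_n\subseteq(\cD_{w}^{\otimes n})^{-1}(\cQ_n).\label{effects}
\end{align}

The first of the four inclusions implies the others. Indeed, contracting $\cD_w^{\otimes n}(\rho)$ with one half of each of $n$ copies of $\Phi_\epsilon$ leaves an effect proportional to $\cD_{w'}^{\otimes n}(\rho^T)$. This gives the inner bound on $\cE_n$. Any $W\in\cS_n$ then obeys $\tr[\cD_{w'}^{\otimes n}(W)\,Q]\ge0$ for all $Q\in\cQ_n$, which is the outer bound on $\cS_n$. The outer bound on $\cE_n$ follows in the same way.

The rest of this section proves the first inclusion, with the calculations deferred to the appendices. Positive overall factors do not affect membership of a cone, and we drop them.

\subsection{Networks and noise}\label{networks}

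Regard $|\mathrm{copy}\rangle$ and $|\mathrm{par}\rangle$ as vertices with three legs, as in the ZX calculus~\cite{zx}. A {\em network} $G$ is a finite collection of such vertices, with an arbitrary Pauli matrix on each leg. Some pairs of legs are glued into wires, by identifying their indices and summing, and the other legs are open. If $n$ legs are open, $G$ defines an $n$-qubit vector $|G\rangle$, and we write $[G]=|G\rangle\langle G|$. Gluing is the same as contraction with $\Phi$.

Let $X$, $Y$ and $Z$ denote conjugation by the Pauli matrices $\sigma_x$, $\sigma_y$ and $\sigma_z$. These maps commute, square to 1 and obey $Y=XZ$. A linear combination of products of them is called {\em positive} if its coefficients are nonnegative. We write $N\preceq N'$ if $N'=NR$ with $R$ positive. If a noisy network lies in $\cS_n$ for every choice of its Pauli matrices, then by convexity it remains there when a noise $N$ acting on it is replaced by any $N'\succeq N$. We call this {\em adding noise}.

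The noise with {\em rates} $x,y,z\ge0$ is
\begin{equation}
N(x,y,z)=\exp(xX+yY+zZ).
\end{equation}
Rates add under composition, and $N(q,q,q)\propto\cD_{e^{-4q}}$. An {\em assignment} $\nu$ consists of one triple of rates for the legs of copy vertices and one for the legs of parity vertices. Let $[G]_\nu$ be the value of $G$ with this noise on every leg. For a single-qubit noise $M$, we call the pair $(\nu,M)$ {\em available} if
\begin{equation}
M^{\otimes n}[G]_\nu\in\cS_n\quad\text{for every network $G$}.
\end{equation}

The test supplies a first available pair. Put
\begin{equation}
s=-\tfrac14\ln(1-\epsilon)\le5.01\times10^{-4}.
\end{equation}
On a copy vertex, the Pauli errors fall into eight classes according to their action. The nontrivial classes are represented by $X_i$ and $Y_i$ for $i=1,2,3$, and by $Z_1$, which acts like $Z_2$ and $Z_3$. Each of them thus contains an error on a single leg. The state $\psi_\epsilon$ arises by giving each class the rate $s/2$. Parity vertices behave in the same way with $X$ and $Z$ exchanged. The test therefore provides the rates
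\begin{align}
&(s/2,\,s/2,\,s/6)&&\text{on each leg of a copy vertex},\nonumber\\
&(s/6,\,s/2,\,s/2)&&\text{on each leg of a parity vertex},\nonumber\\
&(s,\,s,\,s)&&\text{on a wire glued with $\Phi_\epsilon$}.\label{physical}
\end{align}
Share the last of these between the two ends of the wire, and add noise. We find that $(\nu_0,1)$ is available, where both triples of $\nu_0$ are $(s,s,s)$.

\subsection{Removing the noise inside a network}

Encoding every wire in a two-bit repetition code suppresses bit flips at the price of more phase flips. Appendix~\ref{ap:double} shows that, after suitable noise is added, the encoded network is \emph{exactly} the original one with a new assignment.

{\bf Doubling step.} {\em Let $(\nu,M)$ be available, and let both triples of $\nu$ obey $x+y\le\alpha\le1/200$ and $z+y/8\le\beta$. Let $N$ be the noise that $\nu$ assigns to a leg of a copy vertex. Then $(\nu',MN)$ is available for some $\nu'$ whose triples both obey}
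\begin{equation}\label{step}
x'+y'\le30\alpha^2,\qquad y'+z'\le8\beta .
\end{equation}

Conjugating every leg by a Hadamard matrix exchanges $X$ with $Z$ and copy with parity vertices, and it preserves gluing. The construction therefore has a dual version, with these roles exchanged.

Let $A$ and $B$ denote upper bounds on $x+y$ and $y+z$. Starting from $\nu_0$, a direct step with $\alpha=2s$ and $\beta=9s/8$ gives $A=120s^2$ and $B=9s<1/200$. A dual step then gives $A=960s^2$ and $B=2430s^2$. These satisfy
\begin{equation}\label{invariant}
A\le\theta/1920,\qquad B\le\theta/240
\end{equation}
with $\theta=1/2$. Whenever Eq.~\eqref{invariant} holds with $\theta\le1/2$, a dual step gives $A\le\theta/240$ and $B\le\theta^2/1920$. A direct step after it restores Eq.~\eqref{invariant} with $\theta^2$ in place of $\theta$.

Iterating, the rates inside the network tend to zero. Each of the three rates accumulated in $M$ stays below
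\begin{equation}
s+9s+\frac{2}{240}\sum_{j\ge0}2^{-2^j}<0.012 .
\end{equation}
We may raise them to this value. Since the cones are closed, we conclude that
\begin{equation}\label{Aq}
N(q,q,q)^{\otimes n}[G]\in\cS_n\quad\text{for every network $G$}
\end{equation}
holds with $q=0.012$.

\subsection{Reaching all quantum states}

Once Eq.~\eqref{Aq} holds for all networks, it can be used to improve itself. Encode each output in four open legs, and decode it with three vertices taken from the test. Any single error on the four legs is detected. Appendix~\ref{ap:output} shows that repeating this lowers $q$ to $4s$. As $e^{-16s}=w$, the closed convex cone
\begin{equation}
\mathcal{R}_n=\{\rho:\cD_w^{\otimes n}(\rho)\in\cS_n\}
\end{equation}
contains $[G]$ for every network with $n$ open legs.

Networks yield only stabilizer states. However, contracting spare legs with $T_\epsilon$ attaches noisy copies of $|T\rangle$ to a network that is otherwise ideal. These copies can be distilled inside the network~\cite{bk}. Appendix~\ref{ap:magic} shows that $\mathcal{R}_n$ consequently contains all of $\cQ_n$. This completes the proof of the theorem.

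\section{Bounding deviations from quantum theory in Bell experiments}

Throughout this section the hypothesis of the theorem is in force, and
\begin{equation}
v=ww'=(1-\epsilon)^9 .
\end{equation}

\subsection{Upper bounds on violations of Bell inequalities}\label{upper}

Consider any number of parties, the $j$th of whom holds $k_j$ qubits, with $n=\sum_jk_j$. As in Ref.~\cite{mazurek}, we allow one further party, Alice, whose system is completely arbitrary. Her setting $x$ and outcome $a$ leave the qubits in a state $W_{a|x}\in\cS_n$. By no-signalling, $\sum_aW_{a|x}$ is a normalized state that does not depend on $x$. The other parties may use any measurements of the theory, so the correlations are
\begin{equation}
p(a,\mathbf b|x,\mathbf y)=\tr\Big[W_{a|x}\bigotimes_jE^{(j)}_{b_j|y_j}\Big].
\end{equation}
Let $p_v$ be the correlations that result if each qubit is first replaced, with probability $1-v$, by the maximally mixed state. Then
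\begin{equation}\label{pv}
p_v=\tr\Big[\cD_{w'}^{\otimes n}(W_{a|x})\bigotimes_j\cD_w^{\otimes k_j}\big(E^{(j)}_{b_j|y_j}\big)\Big].
\end{equation}
By Eq.~\eqref{effects}, the depolarized effects form quantum measurements. By Eq.~\eqref{states}, the depolarized states are positive semidefinite, and their sum over $a$ does not depend on $x$. Any such family arises from quantum measurements by Alice on a purification~\cite{hjw}.

Thus {\em $p_v$ is exactly quantum}. No encoding, on however many qubits, can protect a supra-quantum correlation against depolarization of strength $9\epsilon$.

Now take any set of parties holding $k$ qubits between them, with or without Alice. With probability $v^k$, none of these qubits is replaced. Their marginals under $p$ and $p_v$ therefore differ in total variation distance by at most
\begin{equation}
1-v^k\le9k\epsilon .
\end{equation}
One quantum model reproduces all of these marginals at once to this accuracy, whatever the value of $n$.

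For outcomes $\pm1$ there is also a multiplicative bound. Let $O=E_+-E_-$ be an observable on $k$ qubits, so that $\cD_w^{\otimes k}(O)$ has operator norm at most 1. The correlators of $p$ are those of the quantum states $\cD_{w'}^{\otimes n}(W_{a|x})$ with the observables $(\cD_v^{-1})^{\otimes k}\cD_w^{\otimes k}(O)$. We have
\begin{equation}
\cD_v^{-1}=\tfrac14(1+3/v)-\tfrac14(1/v-1)(X+Y+Z).
\end{equation}
The absolute values of these coefficients sum to $(3/v-1)/2\le v^{-3/2}$. The new observables thus have norm at most $\gamma_k=v^{-3k/2}$. For $k=1$ we may take $\gamma_1=1/v$, because $\|c_0\Id+\mathbf c\cdot\boldsymbol\sigma\|=|c_0|+|\mathbf c|$. Dividing by these factors gives quantum observables. Hence {\em any linear combination of full correlators is at most $\prod_j\gamma_{k_j}$ times its quantum maximum}.

In particular, if Bob holds $k$ qubits, the probability $\cB$ of winning the CHSH game obeys
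\begin{equation}\label{chsh}
\cB\le\frac12+\frac{\gamma_k}{2\sqrt2}.
\end{equation}
For $k=1$ this has the form found in Ref.~\cite{mazurek}. For larger $k$, the excess over Tsirelson's bound is $O(k\epsilon)$. A $d$-level system whose procedures are implemented on $\lceil\log_2d\rceil$ qubits therefore has an excess of $O(\epsilon\log d)$.

\subsection{Lower bounds on violations of Bell inequalities}\label{lower}

Suppose that the theory also contains the three Pauli measurements with visibility at least $0.95$, that is, the measurements with effects $(\Id\pm0.95\,\sigma_i)/2$. Then {\em every Bell correlation of finite-dimensional quantum systems, for any number of parties, is a limit of correlations of the theory}. No postselection by the parties is involved.

The reason is that Eq.~\eqref{states} supplies any encoded state with independent noise, and this noise can be corrected classically after measurement. Appendix~\ref{ap:lower} gives the proof. Although the data are noisy, they therefore exclude every theory whose maximal violation of any Bell inequality falls short of the finite-dimensional quantum value by any amount.

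\subsection{Limits on what can be inferred}\label{limits}

Appendix~\ref{ap:foils} constructs two foil theories that satisfy all the assumptions of Sec.~\ref{basics}.

The first has $\cS_n=\cE_n=\cQ_n$ for $n=1$ and $n=2$, yet it violates the outer bound in Eq.~\eqref{states}, for some $n$, whenever $w'>\sqrt{3/5}\simeq0.775$. No prepare-and-measure experiment on two qubits, however precise, can therefore replace the test.

The second passes the test at any given precision $\epsilon$. For every odd $k$, two parties holding $k$ qubits each can achieve
\begin{equation}\label{foilchsh}
\cB=\frac12+\frac{\min\{(1-\epsilon)^{-k/2},\sqrt2\}}{2\sqrt2}.
\end{equation}
So Eq.~\eqref{chsh} is optimal up to the constant in the exponent of $\gamma_k$. For $k$ of order $1/\epsilon$, this theory contains a perfect Popescu--Rohrlich box, although Eq.~\eqref{pv} shows that a little noise on each qubit makes it quantum.

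\section{Discussion}

We have shown that the bounds delivered by GPT tomography extend from three qubits to any number of them, once the precision passes a fixed threshold. Both the inner and the outer bounds lose only $O(\epsilon)$ per qubit. This settles, for composites of qubits, the question of what a small experiment implies about larger systems.

The conclusions are conditional on the assumptions of Sec.~\ref{basics}. As in Ref.~\cite{mazurek}, a future discovery of additional dimensions would overturn them. The assumption of tomographic locality can be weakened when every party other than Alice holds one qubit. The only entangled effect in the proof is $\Phi_\epsilon$. If a \emph{pair} of qubits has dimension 16, this effect is a linear combination of product effects. Contraction with it then acts on the local statistics of any state exactly as above. The proof goes through with $\cS_n$ replaced by the cone of operators that reproduce those statistics. For such experiments, the bounds of Sec.~\ref{upper} thus need only the dimensions 4 and 16, which are the quantities examined in Refs.~\cite{mazurek,lismer}.

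The value $1/500$ comes from estimates that can be checked by hand, and we do not claim that it is optimal. Raising it would make the test easier to carry out. It also remains open whether the hypothesis on the dimension can be traded for a physical principle, as it is for exact data in Ref.~\cite{streltsov}, while keeping a constant tolerance to noise.

\appendix

\section{Proof of the doubling step}\label{ap:double}

We use one criterion for positivity repeatedly. Let $\tau=\tau_0+\tau_1Z$ with $\tau_0,\tau_1\ge0$. Let $f$ be an even or odd function that is nonnegative and nondecreasing on $[0,\infty)$. Then $f(\tau)$ is positive, since its coefficients are $\frac12[f(\tau_0+\tau_1)\pm f(\tau_0-\tau_1)]$. Define
\begin{equation}
h(\tau)=\tfrac12\ln\cosh2\tau,\qquad\kappa(\tau)=\tfrac18\ln\cosh4\tau .
\end{equation}
The criterion applies to $\tanh2\tau$. It also applies to $h-\kappa$ and $\tau^2-h$, which vanish at zero and have the derivatives $\tanh2\tau-\frac12\tanh4\tau$ and $2\tau-\tanh2\tau$. For positive $F$, we write $|F|$ for the sum of its coefficients.

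\subsection{The encoded network}

Given $G$, make the following replacements.
\begin{itemize}
\item Each vertex becomes two vertices of the same type, called top and bottom.
\item Each wire becomes a ring of four copy vertices, in the cyclic order $1,2,4,3$. Their outer legs 1 and 2 are glued to the top and bottom vertices at one end of the wire. Legs 3 and 4 are glued to the top and bottom vertices at the other end.
\item Each open leg becomes a copy vertex, glued to the top and bottom vertices, whose third leg is open.
\end{itemize}
We call the wires attached to top and bottom vertices {\em links}. All legs carry the noise $\nu$, whose rates on copy vertices we denote by $(x,y,z)$.

A noiseless ring equals $|0000\rangle+|1111\rangle$. This is also the value of two ideal copy vertices joined by a wire. Each vertex of $G$ thus corresponds to a {\em cell}, made of its top and bottom vertices, six links, and three ideal copy vertices that merge the links in pairs. A cell has three legs. On such a leg, $X$ is equivalent to $X$ on both links, and $Z$ to $Z$ on either link. We can therefore implement the Pauli matrices of $G$, and add noise to any cell.

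We first show that the noise of a ring can be split between its two ends. The cells are then independent, and we compute the noise of each.

\subsection{The noise of a ring}

All phase errors in a ring act as one and the same phase flip $Z$. Each of its four wires carries the noise
\begin{equation}
e^{2zZ}(\cosh\tau+X\sinh\tau),\qquad\tau=2(x+yZ).
\end{equation}
An odd number of bit flips makes the ring vanish. An even number separates its vertices into two sets, and acts as $X$ on the outer legs of either set. Here $X_1X_2X_3X_4=1$. The ring is therefore ideal up to a noise $e^{8zZ}P$ on its outer legs.

To find $P$, give the $X_i$ values $\pm1$ with product $+1$. The vertices with value $-1$ are those meeting an odd number of wires in some set $J$ of at most two wires. A pattern of flips acquires one minus sign for each flip in $J$. Summing over even patterns gives $\cosh[(4-2|J|)\tau]$. This is $\cosh4\tau$ if all values are $+1$, it is $\cosh2\tau$ if $X_1X_4=-1$, and it is 1 otherwise. Hence
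\begin{equation}
P=\exp[\kappa\Sigma+h(1-X_1X_4)],
\end{equation}
where
\begin{equation}
\Sigma=1+\sum_{i=1}^4X_i+X_1X_2+X_1X_3+X_1X_4
\end{equation}
is the sum of the eight classes of bit flips.

Multiplying by the positive element $e^{(h-\kappa)\Sigma}$ removes $X_1X_4$:
\begin{equation}
P\preceq\exp\Big[h\Big(2+\sum_iX_i+X_1X_2+X_1X_3\Big)\Big].
\end{equation}
Only $X_1X_3$ now couples the two ends. It is removed by the identity
\begin{equation}
e^{h(1+X_1X_3)}\big[1+\tfrac12(X_1+X_3)\tanh2\tau\big]=e^{\tau(X_1+X_3)},
\end{equation}
which one checks by setting $X_1,X_3=\pm1$. Finally, we raise $h$ to $\tau^2$ in the remaining terms. Using $X_1X_2=X_3X_4$, we obtain $e^{8zZ}P\preceq e^{L_{12}}e^{L_{34}}$, where
\begin{align}
L_{12}={}&(\tau+\tau^2)X_1+\tau^2X_2\nonumber\\
&+\tfrac12\tau^2(1+X_1X_2)+4zZ
\end{align}
and $L_{34}$ is the same expression on legs 3 and 4. Each end of the ring now acts on its own cell only.

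At an open leg of $G$, we add the same noise $e^{L_{12}}$ to the copy vertex there. All legs of all cells are then treated alike. The noise on the third leg of that vertex lies outside the cell, and it is the factor $N$ in the statement of the step.

\subsection{The noise of a cell}

Let $(\bar x,\bar y,\bar z)$ be the rates for the type of vertex being doubled, and put $\tau_*=(x+\bar x)+(y+\bar y)Z$. Each leg of the cell carries the noise
\begin{equation}\label{direct}
\exp\big[(6z+2\bar z)Z+\tfrac12\tau^2(1+X)\big].
\end{equation}
In addition, each top link carries $\exp[(\tau_*+\tau+\tau^2)X]$, and each bottom link carries $\exp[(\tau_*+\tau^2)X]$.

We have $|\tau|,|\tau_*|\le2\alpha$, and the coefficient of $Z$ in $\tau^2$ is $8xy\le8\alpha y$. Let $U$ and $V$ be the total rates of the errors on the top links and on the bottom links. Let $R$ be the total rate of the $Y$ errors among them. Since $\alpha\le1/200$,
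\begin{align}
U&\le3(4\alpha+4\alpha^2)\le12.06\,\alpha,\nonumber\\
V&\le3(2\alpha+4\alpha^2)\le6.06\,\alpha,\nonumber\\
R&\le3(2\bar y+4.08\,y).
\end{align}
In particular $U+V\le0.0906$, and $e^t-1\le1.05\,t$ for $0\le t\le U+V$.

The vertex being doubled is the indicator function of a linear code $C\subset\mathbb{F}_2^3$, either the repetition code or the even-weight code. Merging the links multiplies the top and bottom tensors entry by entry. Suppose the top links suffer bit and phase flips $e,f\in\mathbb{F}_2^3$, and the bottom links suffer $e',f'$. The cell vanishes unless $e+e'\in C$. In that case it equals, up to a sign, the ideal vertex with bit flips $e$ and phase flips $f+f'$.

Expand the exponentials on the links as a sum over sequences of errors. Each of these errors flips one bit, and $C$ has no word of weight one. So the surviving terms add up to $1+F$, with $F$ positive and
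\begin{equation}
|F|\le e^{U+V}-1-(U+V)<0.005 .
\end{equation}
Let $H_Z$ and $H_X$ be the groups of error classes that can be represented by phase flips alone and by bit flips alone. A term of $F$ outside $H_Z$ has $e,e'\notin C$, so it includes a top error and a bottom error. A term outside $H_X$ includes a $Y$ error and at least one other error. The weights of $F$ outside the two groups are therefore bounded by
\begin{equation}
m_Z=(e^U-1)(e^V-1),\quad m_X=R\,(e^{U+V}-1).
\end{equation}

Since $(1-F^2)^{-1}$ is positive, we may add noise to reach
\begin{equation}
1+F\preceq(1-F)^{-1}=\exp\sum_{k\ge1}F^k/k .
\end{equation}
A product of $k$ errors lies outside a group only if one of its factors does. If $F$ has weight at most $m$ outside the group, then $F^k$ has weight at most $k|F|^{k-1}m$ there. The exponent thus has weight at most $m/0.995$ outside the group.

The exponent is positive and symmetric in the three legs. By Sec.~\ref{networks}, every nontrivial class contains an error on a single leg. The noise is therefore a product of identical noises on the three legs. For either type of vertex, the weight outside $H_Z$ is three times the sum of their $X$ and $Y$ rates, and the weight outside $H_X$ is three times the sum of their $Y$ and $Z$ rates. Including Eq.~\eqref{direct}, we find
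\begin{align}
x'+y'&\le2\alpha^2+\frac{m_Z}{3(0.995)}\le29\alpha^2,\\
y'+z'&\le6z+2\bar z+8\alpha y+\frac{m_X}{3(0.995)}\nonumber\\
&\le6z+2\bar z+0.04\,y+0.1\,(2\bar y+4.08\,y)\nonumber\\
&\le6(z+y/8)+2(\bar z+\bar y/8)\le8\beta .
\end{align}
These rates depend only on $\nu$ and on the type of vertex, so they define an assignment $\nu'$. With the added noise, the encoded network equals $N^{\otimes n}[G]_{\nu'}$. Since $(\nu,M)$ is available, so is $(\nu',MN)$.

\section{Reducing the noise on the outputs}\label{ap:output}

Consider two ideal copy vertices joined by two wires, each with rates $(x,y,z)$. Only equal bit flips on the two wires survive. With $\tau=x+yZ$, the result is a single wire with the noise
\begin{equation}
e^{2zZ}(\cosh^2\tau+X\sinh^2\tau)=e^{2zZ+h(\tau)(1+X)} .
\end{equation}
Raising $h$ to $\tau^2$ gives the rule
\begin{equation}\label{decode}
(x,y,z)\mapsto(x^2+y^2,\ 2xy,\ 2z+2xy).
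\end{equation}
For parity vertices, $x$ and $z$ are exchanged.

Suppose that Eq.~\eqref{Aq} holds for some $q\in[4s,0.012]$. Extend each open leg of $G$ by a copy vertex, and each of the two new legs by a parity vertex. Apply Eq.~\eqref{Aq} to this larger network. Then undo the encoding of each output, with two parity vertices followed by one copy vertex, all having the rates in Eq.~\eqref{physical}. Different outputs are decoded independently.

After adding noise, the four wires entering the parity vertices have all their rates equal to $\ell=q+3s/2\le11q/8$. Apply the dual of Eq.~\eqref{decode}, and include the noise on the two wires leading to the copy vertex. Each of these wires then has the rates
\begin{align}
x&=2\ell+2\ell^2+5s/3\le3.25\,q,\nonumber\\
y&=2\ell^2+2s\le0.55\,q,\nonumber\\
z&=2\ell^2+5s/3 .
\end{align}
Now apply Eq.~\eqref{decode} and include the output leg. The three final rates are
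\begin{align}
x^2+y^2+s/2&\le s/2+11q^2,\nonumber\\
2xy+s/2&\le s/2+4q^2,\nonumber\\
2z+2xy+s/6&\le7s/2+12q^2 .
\end{align}
Hence Eq.~\eqref{Aq} also holds for $\max\{4s,\,7s/2+12q^2\}$.

The convex function $7s/2+12q^2-q$ is nonpositive at $q=4s$ and negative at $q=0.012$. It is therefore negative on $(4s,0.012]$. Since the cones are closed, there is a least $q\in[4s,0.012]$ for which Eq.~\eqref{Aq} holds, and it must be $4s$.

\section{From networks to arbitrary states}\label{ap:magic}

Gluing two legs of a copy or parity vertex to each other gives $|0\rangle+|1\rangle$ or $|0\rangle$, respectively. Chains of vertices give copy and parity tensors with any number of legs. It follows that the indicator function of any binary linear code is a network, with one copy tensor per bit and one parity tensor per check. This includes the CNOT gate.

Place $\sigma_x$ on an open leg of a network, and contract the leg with $T_\epsilon$. As $\sigma_x|T\rangle$ is proportional to the complex conjugate of $|T\rangle$, this is the same as gluing on the one-leg tensor
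\begin{equation}
\cD_{w'}(T)\propto T+r\,\sigma_zT\sigma_z,\quad r=\frac{1-w'}{1+w'}<0.006 .
\end{equation}
So $\mathcal{R}_n$ contains every ideal network with any number of these tensors attached.

We now use a postselected form of the distillation of Ref.~\cite{bk}. Let $C$ be the simplex code of length 15. Its 15 nonzero words have weight 8, and its dual $C^\perp$ has distance 3. Let $\mathbf 1$ be the all-ones word. The map
\begin{equation}
K=\sum_{b\in\mathbb{F}_2}\sum_{c\in C}|b\rangle\langle c+b\mathbf 1|
\end{equation}
is the indicator function of a linear code, and hence a network. Since $\omega^8=1$, applying it to $|T\rangle^{\otimes15}$ with phase flips $f\in\mathbb{F}_2^{15}$ gives zero unless $f\in C^\perp$. In that case it gives
\begin{equation}
16\big(|0\rangle+(-1)^{|f|}\omega^{-1}|1\rangle\big),
\end{equation}
where $|f|$ is the Hamming weight. After a further $\sigma_x$, we have a tensor of the original form, with
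\begin{equation}
r'\le\sum_{k\ge3}\binom{15}{k}r^k\le455\,r^3(1+r)^{12}\le r/2 .
\end{equation}
Iterating and taking the limit, $\mathcal{R}_n$ contains every ideal network with perfect copies of $|T\rangle$ attached.

A copy vertex with $|T\rangle$ attached is the gate $\mathrm{diag}(1,\omega)$, whose square is $S=\mathrm{diag}(1,i)$. A parity vertex with $|0\rangle+i|1\rangle$ attached is $\Id+i\sigma_x$, and $S^\dagger(\Id+i\sigma_x)S^\dagger$ is proportional to the Hadamard gate. Together with CNOT, these gates generate a dense subgroup of the $n$-qubit unitaries, up to phases~\cite{boykin}. Thus $\mathcal{R}_n$ contains a dense set of pure states. Being closed and convex, it contains $\cQ_n$.

\section{Attaining all quantum correlations}\label{ap:lower}

Fix a finite-dimensional quantum Bell experiment. Each party's measurement can be dilated to a unitary on qubits, followed by a readout of $\sigma_z$. These unitaries can be approximated by entangling the party's qubits with a brickwork graph state and measuring adaptively~\cite{bfk}. The graph does not depend on the setting. The bases are $|0\rangle\pm\omega^j|1\rangle$, where $j$ depends on the setting and on that party's earlier outcomes.

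Pauli measurements suffice for this, by a standard device (compare Ref.~\cite{danos}). Apply a CNOT from each qubit of the graph to its own ancilla in the state $|T\rangle$. Measuring $\sigma_z$ on the ancilla applies $\mathrm{diag}(1,\omega^{\pm1})$ to the qubit, with a known sign. Measuring $\sigma_x$ instead applies a known power of $\sigma_z$. Choose the former for odd $j$ and the latter for even $j$. What remains is a measurement of $\sigma_x$ or $\sigma_y$ on the qubit. The experiment is thus approximated by local adaptive Pauli measurements on one fixed shared state.

Encode every qubit of that state in the concatenated Steane code~\cite{steane}. By Eq.~\eqref{states}, the theory contains the encoded state with $\cD_w$ acting on each physical qubit. A logical Pauli operator is measured by measuring the corresponding Pauli operator on every qubit of the block and decoding classically. The physical outcomes are flipped independently, with probability $\delta=(1-0.95w)/2<1/21$. Each level of decoding replaces $\delta$ by at most $21\delta^2$. The number of blocks is fixed, so the probability of any logical error tends to zero as the number of levels grows.

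\section{Two foil theories}\label{ap:foils}

\subsection{A theory that is exactly quantum on two qubits}

Let $\lambda=1/\sqrt3$. We use the fact that $\cD_\lambda^{\otimes2}(Q)$ is separable for all $Q\in\cQ_2$~\cite{filippov}. Call $W$ {\em block positive} if it is nonnegative on all products of elements of $\cQ_1$. Let $\cS_n=\cE_n$ be the closed convex cone generated by tensor products, in any order, of two kinds of factor:
\begin{enumerate}
\item[(i)] elements of $\cQ_1$ and $\cQ_2$;
\item[(ii)] operators $(\bigotimes_i\Lambda_i\cD_\lambda)(W)$, where $W$ is block positive and each $\Lambda_i$ is a completely positive map on one qubit.
\end{enumerate}
Property (a) is immediate. The cones are closed under transposition, so property (b) follows once they are closed under gluing two legs.

Gluing legs of the first kind gives a factor of the first kind or a nonnegative number. Gluing a factor of the first kind to one of the second either changes a map $\Lambda_i$ or contracts $W$ with an element of $\cQ_1$. A tensor product of factors of the second kind is again of that kind. Gluing two of its legs contracts $W$ with $\cD_\lambda^{\otimes2}(Q)$ for some $Q\in\cQ_2$. This operator is separable, so block positivity is preserved. For the same reason, a factor of the second kind on two qubits is positive semidefinite. The theory is therefore quantum for $n\le2$.

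For even $n$, let $W$ be the projector onto $|0\cdots0\rangle+|1\cdots1\rangle$, transposed on half of the qubits. It is block positive, so $\cD_\lambda^{\otimes n}(W)\in\cS_n$. With $\mu=\lambda w'$, the operator $\cD_\mu^{\otimes n}(W)$ has a $2\times2$ principal block with diagonal entries $[(1-\mu^2)/4]^{n/2}$ and off-diagonal entries $\mu^n/2$, as in Ref.~\cite{simon}. This block has a negative eigenvalue for large $n$ if $\mu^2>1/5$, that is, if $w'>\sqrt{3/5}$.

\subsection{A theory with a supra-quantum CHSH violation}

Let $u=\sqrt{1-\epsilon}$. Let $\cE_n$ be the closed convex cone generated by products of the sharp effects $(\Id\pm\sigma_x)/2$ and $(\Id\pm\sigma_z)/2$ on some of the qubits with an element of $\cD_u^{\otimes m}(\cQ_m)$ on the remaining $m$. Let $\cS_n$ be the dual cone. Thus $W\in\cS_n$ precisely when contracting any of its qubits with sharp effects, and applying $\cD_u$ to the others, always leaves a positive semidefinite operator. Properties (a) and (b) follow from this description, since partial contractions of positive semidefinite operators are positive semidefinite. The theory contains all quantum states, as well as $\Phi_\epsilon=\cD_u^{\otimes2}(\Phi)$ and $T_\epsilon=\cD_u^2(T)$. It therefore passes the test.

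For odd $k$, the operators $\bar\sigma_i=\sigma_i^{\otimes k}$ anticommute in pairs. Define, on $k+k$ qubits,
\begin{align}
4^k\Omega_c={}&\Id+c\,\bar\sigma_y\otimes\bar\sigma_y+\frac{c}{\sqrt2}\,\bar\sigma_x\otimes(\bar\sigma_x+\bar\sigma_z)\nonumber\\
&+\frac{c}{\sqrt2}\,\bar\sigma_z\otimes(\bar\sigma_x-\bar\sigma_z).
\end{align}
For $0\le c\le1$, this is an encoded maximally entangled state mixed with white noise, so it is positive semidefinite. We claim that $\Omega_c\in\cS_{2k}$ for $c=\min\{u^{-k},\sqrt2\}$.

If one party's qubits meet no sharp effect, then applying $\cD_u$ to them replaces $c$ by $cu^k\le1$, and the result is positive semidefinite. If both parties' qubits meet a sharp effect, then at most one term other than the identity survives. Its coefficient is at most $c/\sqrt2\le1$ in magnitude, and the result is again positive semidefinite. This proves the claim.

Each party can measure $\bar\sigma_x$ or $\bar\sigma_z$ by multiplying sharp outcomes. The four CHSH correlators are then $\pm c/\sqrt2$, which gives Eq.~\eqref{foilchsh}.

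\begin{thebibliography}{99}
\bibitem{mazurek} M.~D. Mazurek, M.~F. Pusey, K.~J. Resch, and R.~W. Spekkens, PRX Quantum {\bf 2}, 020302 (2021), arXiv:1710.05948.
\bibitem{hardy} L. Hardy, arXiv:quant-ph/0101012.
\bibitem{barrett} J. Barrett, Phys. Rev. A {\bf 75}, 032304 (2007).
\bibitem{grabowecky} M.~J. Grabowecky, C.~A.~J. Pollack, A.~R. Cameron, R.~W. Spekkens, and K.~J. Resch, Phys. Rev. A {\bf 105}, 032204 (2022).
\bibitem{aloy} A. Aloy, M. Fadel, T.~D. Galley, C.~L. Jones, and M.~P. M\"uller, arXiv:2411.13421.
\bibitem{lismer} T.~S. Lismer, K.~B. Felefele, R.~W. Spekkens, and K.~J. Resch, arXiv:2506.07775.
\bibitem{rossi} V.~P. Rossi \emph{et al.}, arXiv:2609.18671.
\bibitem{barnum} H. Barnum, S. Beigi, S. Boixo, M.~B. Elliott, and S. Wehner, Phys. Rev. Lett. {\bf 104}, 140401 (2010).
\bibitem{acin} A. Ac\'in \emph{et al.}, Phys. Rev. Lett. {\bf 104}, 140404 (2010).
\bibitem{torre} G. de la Torre, Ll. Masanes, A.~J. Short, and M.~P. M\"uller, Phys. Rev. Lett. {\bf 109}, 090403 (2012).
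\bibitem{dmello} L.~J. Dmello, X. Xu, M.-O. Renou, and D. Gross, arXiv:2610.03694.
\bibitem{streltsov} A. Streltsov, arXiv:2612.41279.
\bibitem{knill} E. Knill, Nature {\bf 434}, 39 (2005).
\bibitem{reichardt} B.~W. Reichardt, arXiv:quant-ph/0608018; arXiv:quant-ph/0612004.
\bibitem{agp} P. Aliferis, D. Gottesman, and J. Preskill, arXiv:quant-ph/0703264.
\bibitem{cfg} M. Christandl, O. Fawzi, and A. Goswami, arXiv:2408.05260.
\bibitem{zx} B. Coecke and R. Duncan, New J. Phys. {\bf 13}, 043016 (2011).
\bibitem{bk} S. Bravyi and A. Kitaev, Phys. Rev. A {\bf 71}, 022316 (2005).
\bibitem{hjw} L.~P. Hughston, R. Jozsa, and W.~K. Wootters, Phys. Lett. A {\bf 183}, 14 (1993).
\bibitem{boykin} P.~O. Boykin, T. Mor, M. Pulver, V. Roychowdhury, and F. Vatan, Inf. Process. Lett. {\bf 75}, 101 (2000).
\bibitem{bfk} A. Broadbent, J. Fitzsimons, and E. Kashefi, arXiv:0807.4154.
\bibitem{danos} V. Danos and E. Kashefi, Electron. Notes Theor. Comput. Sci. {\bf 170}, 95 (2007).
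\bibitem{steane} A.~M. Steane, Phys. Rev. Lett. {\bf 77}, 793 (1996).
\bibitem{filippov} S.~N. Filippov, T. Ryb\'ar, and M. Ziman, Phys. Rev. A {\bf 85}, 012303 (2012).
\bibitem{simon} C. Simon and J. Kempe, Phys. Rev. A {\bf 65}, 052327 (2002).
\end{thebibliography}

\end{document}
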